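\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\id}{Id}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\title{Baumslag-Solitar actions with a linear generator\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $BS(1,n)=\langle a,b: aba^{-1}=b^n\rangle$, with $n\geq 2$. We ask which linear maps $A$ of $\R^d$ are the image of $a$ in a faithful action where $b$ has bounded displacement. Alonso, Guelman, Rivas and Xavier answered this for diagonalizable, elliptic and parabolic maps of the plane. We give a criterion on the Jordan form of $A$ in every dimension. It is necessary and sufficient for locally H\"older actions, and also for actions by homeomorphisms outside one family of matrices, which is empty if $d\leq 3$. Without the displacement condition, a faithful action exists exactly when $A$ is not conjugate to an orthogonal matrix. As an application, an automorphism of $\T^d$ with no eigenvalue of modulus in $(1,n]$ is never the image of $a$ in a faithful action by homeomorphisms. Some of the rigidity statements in dimension four and above use the recent solution of the Hilbert-Smith conjecture.
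\end{abstract}

\section{Introduction}

The solvable Baumslag-Solitar groups $BS(1,n)=\langle a,b: aba^{-1}=b^n\rangle$, $n\geq 2$, belong to the family introduced in \cite{bs}. Since $b$ is conjugate to a proper power of itself, prescribing the action of $a$ can leave very little freedom for $b$. This makes them a natural test for obstructions to faithful group actions.

For actions by homeomorphisms, such obstructions have been studied mainly on surfaces. N. Guelman and I. Liousse \cite{gl1} showed that no faithful action on $\T^2$ is minimal. J. Alonso, N. Guelman and J. Xavier \cite{agx} proved that in a faithful action $a$ cannot be a (pseudo-)Anosov map of stretch factor greater than $n$; see \cite{gl2} for the $C^1$ case. The starting point of this paper is the work of Alonso, Guelman, Rivas and Xavier \cite{agrx} (see also \cite{arx}) on planar actions where $a$ is linear and $b$ has bounded displacement. They decide whether a faithful action exists when $a$ is diagonalizable over $\R$, elliptic or parabolic, and deduce that $a$ cannot act on $\T^2$ as a Dehn twist. For related solvable groups acting differentiably on tori, see \cite{hx,wx}.

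Here we treat their problem for every invertible linear map in every dimension. Fix $n\geq2$ and $A\in GL(d,\R)$. An action with $a\mapsto A$ amounts to a homeomorphism $f$ of $\R^d$, the image of $b$, such that
\begin{equation}\label{bs}
AfA^{-1}=f^n .
\end{equation}
The map $f$ has \emph{bounded displacement} if $\sup_x|f(x)-x|<\infty$. No assumption on orientation is made. Write
$$\R^d=E^s\oplus E^c\oplus E^u\oplus E^{uu},$$
where the summands are the real generalized eigenspaces for the eigenvalues with modulus in $(0,1)$, $\{1\}$, $(1,n]$ and $(n,\infty)$ respectively. Call a linear map \emph{elliptic} if it is linearly conjugate to an orthogonal one. Each matrix falls in exactly one row of the following table, which refers to faithful actions where $f$ has bounded displacement.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{6.2cm}|p{5.6cm}|}
\hline
$E^u\neq0$ & Action exists: Proposition \ref{examples}\\ \hline
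$E^u=0$, $E^c\neq0$, and $(A^{-k})_{k\geq0}$ is unbounded & Action exists: Proposition \ref{examples}\\ \hline
$\R^d=E^s\oplus E^{uu}$ & No action: Theorem \ref{hyp}\\ \hline
$A$ is elliptic & No action: Theorem \ref{compact}\\ \hline
$\R^d=E^c\oplus E^{uu}$, both are non-zero, and $A|_{E^c}$ is elliptic & No action if $\dim E^c\leq2$ or if $f$ is locally H\"older: Theorem \ref{mixed}\\ \hline
\end{tabular}
\end{center}

Indeed, if $(A^{-k})_{k\geq0}$ is bounded then $E^s=0$ and $A|_{E^c}$ is elliptic. The results in the table give our main theorem.

\begin{teo}\label{main}
Let $A\in GL(d,\R)$ and consider the condition
\begin{itemize}
\item[$(\ast)$] $A$ has an eigenvalue of modulus in $(1,n]$, or $A$ has an eigenvalue of modulus $1$ and $(A^{-k})_{k\geq0}$ is unbounded.
\end{itemize}
\begin{enumerate}
\item If $(\ast)$ holds, there is a faithful action \eqref{bs} in which $f$ has bounded displacement and $f^{\pm1}$ are locally H\"older.
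\item Suppose that $(\ast)$ fails, and let $f$ be a homeomorphism with bounded displacement satisfying \eqref{bs}. If $\dim E^c\geq3$ and $E^{uu}\neq0$, assume also that $f$ is locally H\"older. Then $f=\id$.
\end{enumerate}
\end{teo}

So $(\ast)$ is necessary and sufficient for locally H\"older actions in all dimensions. For actions by homeomorphisms it is necessary and sufficient whenever $d\leq3$, or $|\det A|\leq n$, or $A$ is hyperbolic. We have not been able to remove the regularity assumption in the exceptional case of item 2, whose first instance is $\mathrm{diag}(1,1,1,\mu)$ with $\mu>n$. Remark \ref{gap} describes the difficulty.

If the displacement condition is dropped, the answer has no exceptions.

\begin{teo}\label{free}
A matrix $A\in GL(d,\R)$ is the image of $a$ in a faithful action of $BS(1,n)$ by homeomorphisms of $\R^d$ if and only if it is not elliptic.
\end{teo}

The negative half comes from a general fact, Theorem \ref{compact}: if $a$ acts on a manifold as an element of a compact Lie group, then $b$ has finite order. Its proof uses the Borsuk-Ulam theorem where \cite{agrx} uses planar fixed point theory.

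Finally, the two theorems of \cite{agrx} on $\T^2$, about Anosov maps and Dehn twists, are cases of a single statement valid in all dimensions.

\begin{teo}\label{torus}
Let $A\in GL(d,\Z)$ have no eigenvalue of modulus in $(1,n]$. Then every homeomorphism $\bar f$ of $\T^d$ with $A\bar fA^{-1}=\bar f^n$ has finite order.
\end{teo}

No regularity is assumed here, and $A$ may be partially hyperbolic or have Jordan blocks. In particular, the theorem covers integer matrices in the second row of the table, which do admit faithful actions on $\R^d$. We do not study toral automorphisms with an eigenvalue of modulus in $(1,n]$.

One of our tools is the Hilbert-Smith conjecture, whose proof in dimension at least four is in the recent preprint \cite{oai}. That preprint is needed only when $\dim E^s\geq4$ in Theorems \ref{hyp} and \ref{torus}, and when $\dim E^c\geq4$ in Theorem \ref{mixed}. Everything else is independent of it.

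\section{Preliminaries}

This section collects the known results that we use, apart from the Borsuk-Ulam theorem and Dirichlet's theorem on simultaneous approximation. The first is due to Newman \cite{newman}; see also \cite{dress}.

\begin{teo}
For each $m\geq1$ there is $\epsilon>0$ such that every non-trivial finite group of homeomorphisms of $\R^m$ has an orbit of diameter at least $\epsilon$.
\end{teo}

The orbits of a finite order map with bounded displacement are uniformly bounded, and conjugation by a homothety makes them as small as we wish. Hence:

\begin{cor}\label{newman}
A homeomorphism of $\R^m$ with finite order and bounded displacement is the identity.
\end{cor}

We need the following case of the Hilbert-Smith conjecture. It is classical for $m\leq2$ \cite{mz}, is due to Pardon \cite{pardon} for $m=3$, and is proved for all $m$ in \cite{oai}.

\begin{teo}\label{hs}
A compact metrizable group acting faithfully and continuously on $\R^m$ is a Lie group.
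\end{teo}

The next two theorems, of Brouwer \cite{brouwer} and of Kolev and P\'erou\`eme \cite{kp}, are used only in Lemma \ref{plane}.

\begin{teo}\label{brouwer}
An orientation preserving homeomorphism of $\R^2$ with a non-wandering point has a fixed point.
\end{teo}

\begin{teo}\label{kp}
Let $g\neq\id$ be an orientation preserving homeomorphism of $S^2$ such that $g^{j_k}\to\id$ uniformly for some $j_k\to\infty$. Then $g$ has exactly two fixed points.
\end{teo}

The last result is the classical recurrence of polynomials modulo $1$.

\begin{teo}\label{weyl}
Given $d,M\geq1$ and $\epsilon>0$, there is $J$ with the following property. For all $c_1,\dots,c_M\in\R^d$ there is $j\in\{1,\dots,J\}$ such that $\sum_{i=1}^M\binom ji c_i$ is at distance less than $\epsilon$ from $\Z^d$.
\end{teo}

Indeed, this sum is the first coordinate of the $j$-th iterate of $(0,c_1,\dots,c_M)$ under the map $(c_0,\dots,c_M)\mapsto(c_0+c_1,\dots,c_{M-1}+c_M,c_M)$ of $(\T^d)^{M+1}$. Every point is recurrent for this iterated group extension of the identity \cite[Chapter 1]{furstenberg}, and the uniform bound $J$ follows by compactness.

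\section{Basic computations}

Let $f,h$ be bijections with $hfh^{-1}=f^n$. For $t=j/n^k\in\Z[1/n]$ put $f^t=h^{-k}f^jh^k$. Then $t\mapsto f^t$ is a well defined homomorphism, and $hf^th^{-1}=f^{nt}$.

The action is faithful if and only if $f$ has infinite order. For in that case $t\mapsto f^t$ is injective, and a relation $f^th^k=\id$ gives $f^{n^k}=f$, so that $k=0$ and $t=0$.

Now let $h=A$, and let $f$ have bounded displacement. Put $D_t(x)=f^t(x)-x$. For $t,t'\in\Z[1/n]$ and $k\in\Z$ we have
\begin{align}
D_{t+t'}&=D_{t'}\circ f^{t}+D_{t},\label{cocycle}\\
D_{n^kt}&=A^k\circ D_t\circ A^{-k}.\label{scaling}
\end{align}
Thus every $D_t$ is bounded. Moreover, if $D_1$ takes values in an $A$-invariant subspace, then so does every $D_t$. We denote the components of $D_t$ by $D_t^s,D_t^c,D_t^u,D_t^{uu}$. Each of them satisfies \eqref{cocycle} and \eqref{scaling}.

The first lemma and its proof are, in the plane, those of \cite{agx,agrx}.

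\begin{lema}\label{fast}
$D_t^{uu}=0$ for all $t$.
\end{lema}

\begin{proof}
By \eqref{cocycle} we have $\|D^{uu}_{n^k}\|_\infty\leq n^k\|D^{uu}_1\|_\infty$. So \eqref{scaling} gives
$$\|D_1^{uu}\|_\infty\leq n^k\,\|A^{-k}|_{E^{uu}}\|\,\|D^{uu}_1\|_\infty ,$$
and the right hand side tends to $0$ as $k\to\infty$.
\end{proof}

The second lemma is the only place where Theorem \ref{hs} enters the proofs of the main results.

\begin{lema}\label{summable}
Let $g$ be a homeomorphism of $\R^m$ with bounded displacement such that
$$\sum_{k\geq0}\ \sup_{|x|\leq r}|g^{n^k}(x)-x|<\infty\qquad\text{for every }r>0.$$
Then $g=\id$.
\end{lema}

\begin{proof}
Fix $r$ and put $\epsilon_l=\sup_{|x|\leq r+1}|g^{n^l}(x)-x|$. Take $k$ so large that $n\sum_{l\geq k}\epsilon_l<1$. A positive multiple $j$ of $n^k$ is a sum of powers $n^l$ with $l\geq k$, each used fewer than $n$ times. Apply the corresponding maps $g^{n^l}$ one at a time to a point with $|x|\leq r$. The point never leaves the ball of radius $r+1$, and we get
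$$|g^j(x)-x|\leq n\sum_{l\geq k}\epsilon_l .$$

With the compact-open topology, $\mathrm{Homeo}(\R^m)$ is a Polish group. The estimate above and the continuity of inversion show that $j\mapsto g^j$ is continuous for the $n$-adic topology of $\Z$. Polish groups are complete for their two-sided uniformity, so this homomorphism extends continuously to $\varprojlim\Z/n^k\Z$. The image is a profinite group acting faithfully and continuously on $\R^m$. By Theorem \ref{hs} it is a Lie group, hence finite. So $g$ has finite order, and Corollary \ref{newman} applies.
\end{proof}

\section{Rigidity in the hyperbolic case}

In this section $f$ has bounded displacement and satisfies \eqref{bs}. The first statement puts no restriction on $A$, and will be used again on the torus.

\begin{prop}\label{stable}
If $D_1$ takes values in $E^s$, then $f=\id$.
\end{prop}

\begin{proof}
The map $f$ restricts to a homeomorphism of each affine subspace $x+E^s$. By \eqref{scaling} we have $\|D_{n^k}\|_\infty\leq\|A^k|_{E^s}\|\,\|D_1\|_\infty$, which is summable over $k\geq0$. So each restriction is the identity by Lemma \ref{summable}.
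\end{proof}

Together with Lemma \ref{fast}, this gives:

\begin{teo}\label{hyp}
If $A$ has no eigenvalue of modulus in $[1,n]$, then $f=\id$.
\end{teo}

\section{Examples}

All the actions we need come from one construction. As in \cite{agrx} and \cite{rivas}, we place a flow on a wandering set and propagate it using the group relation. The flow is chosen to move along an eigendirection, with derivatives that grow polynomially in time.

\begin{prop}\label{examples}
Let $A$ have an eigenvalue of modulus $\rho$. If $\rho=1$, assume that $(A^{-k})_{k\geq0}$ is unbounded. Then there is a faithful action \eqref{bs} with $f^{\pm1}$ locally H\"older. If $1\leq\rho\leq n$, then $f$ can be taken with bounded displacement.
\end{prop}

\subsection{A wandering box}

\begin{lema}\label{escape}
If $(A^k)_{k\geq0}$ is unbounded, there is a proper subspace $W\subset\R^d$ such that $|A^kx|\to\infty$ as $k\to+\infty$, uniformly on compact subsets of $\R^d\setminus W$.
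\end{lema}

\begin{proof}
If some eigenvalue has $|\lambda|>1$, take a complex valued linear form $\xi\neq0$ with $\xi\circ A=\lambda\xi$, and let $W=\ker\xi$. Otherwise there is a non-trivial Jordan block with $|\lambda|=1$. Then there are forms $\xi\neq0$ and $\eta$ with $\xi\circ A=\lambda\xi$ and $\eta\circ A=\lambda\eta+\xi$. Since $\eta\circ A^k=\lambda^k\eta+k\lambda^{k-1}\xi$, we can again take $W=\ker\xi$.
\end{proof}

Put $\sigma=1$ if $\rho>1$, and $\sigma=-1$ if $\rho\leq1$. In the setting of Proposition \ref{examples}, Lemma \ref{escape} applies to $A^\sigma$. A point $x_0\notin W$ is not periodic, and the $A^\sigma$-iterates of a neighbourhood of $x_0$ go uniformly to infinity. So every small enough compact neighbourhood $B$ of $x_0$ has two properties:
\begin{itemize}
\item the sets $A^kB$, $k\in\Z$, are pairwise disjoint;
\item each compact set meets only finitely many of the $A^kB$ with $\sigma k>0$.
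\end{itemize}
Let $v\neq0$ be the real or imaginary part of an eigenvector whose eigenvalue has modulus $\rho$. Then $|A^kv|\leq C\rho^k$ for all $k\in\Z$. Choose affine coordinates $(u,w)\in\R\times\R^{d-1}$ centered at $x_0$, with the $u$-axis parallel to $v$. Scale them so that we may take $B=[-\pi/2,\pi/2]\times[-1,1]^{d-1}$.

\subsection{The action}

Let $\beta(w)=\prod_i(1-w_i^2)$, with $\beta=1$ if $d=1$. For $t\in\R$ define
$$\phi_t(u,w)=\big(\arctan(\tan u+t\beta(w)),\,w\big)$$
in the interior of $B$, and $\phi_t=\id$ elsewhere. This is the flow of the Lipschitz vector field that equals $\beta(w)\cos^2u\,\partial_u$ on $B$ and vanishes outside $B$. The vector $\phi_t(x)-x$ is parallel to $v$ and has length at most $C\min(1,|t|)$.

The $u$-derivative of the first coordinate of $\phi_t$ is
$$\frac{1+\tan^2u}{1+(\tan u+t\beta(w))^2}\leq2(1+t^2),$$
and its $w_i$-derivatives are bounded by $2|t|$. Hence $\phi_t-\id$ is Lipschitz with constant $C(1+t^2)$.

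\begin{proof}[Proof of Proposition \ref{examples}]
Let $F_t=A^k\phi_{t/n^k}A^{-k}$ on $A^kB$, and $F_t=\id$ outside the union of these sets. The $F_t$ form a one-parameter group of bijections, and $AF_tA^{-1}=F_{nt}$. So $f=F_1$ satisfies \eqref{bs}. It has infinite order, since $\phi_1$ does.

For $t=\pm1$ write
$$F_t=\id+\sum_{k\in\Z}\Delta_k,\qquad \Delta_k=A^k\circ(\phi_{t/n^k}-\id)\circ A^{-k}.$$
The map $\Delta_k$ is supported in $A^kB$, and for some constants $C,L$ we have
\begin{equation}\label{pieces}
\|\Delta_k\|_\infty\leq C\rho^k\min(1,n^{-k}),\qquad \mathrm{Lip}(\Delta_k)\leq L^{|k|+1}.
\end{equation}
The terms with $\sigma k>0$ form a locally finite sum of Lipschitz maps. For $\sigma k\leq0$, the first estimate gives $\|\Delta_k\|_\infty\leq C\kappa^{|k|}$, where $\kappa=1/\rho$ if $\rho>1$ and $\kappa=1/n$ otherwise. For these $k$ and $0<\alpha<1$ we get
$$|\Delta_k(x)-\Delta_k(y)|\leq(2C\kappa^{|k|})^{1-\alpha}L^{\alpha(|k|+1)}|x-y|^\alpha .$$
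This is summable in $k$ when $\alpha$ is small. Thus $f$ and $f^{-1}$ are locally H\"older, and in particular $f$ is a homeomorphism.

If $1\leq\rho\leq n$, then $\rho^k\min(1,n^{-k})\leq1$ for all $k$. As the supports are disjoint, \eqref{pieces} shows that $f$ has bounded displacement.
\end{proof}

\section{Elliptic case}

Here we prove a statement that needs neither linearity nor bounded displacement.

\begin{teo}\label{compact}
Let $X$ be a topological space with a continuous injection $\iota:X\to\R^d$, for instance a second countable manifold. Let $h$ be an element of a compact Lie group acting continuously on $X$. Then every homeomorphism $f$ of $X$ with $hfh^{-1}=f^n$ has finite order.
\end{teo}

This applies, for example, to isometries of closed Riemannian manifolds. With Corollary \ref{newman} it gives:

\begin{cor}\label{elliptic}
Let $R\in GL(m,\R)$ be elliptic, and let $g$ be a homeomorphism of $\R^m$ with bounded displacement such that $RgR^{-1}=g^n$. Then $g=\id$.
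\end{cor}

It also gives Theorem \ref{free}. A matrix that is not elliptic has either an eigenvalue of modulus different from $1$, or a non-trivial Jordan block with eigenvalue of modulus $1$. In both cases Proposition \ref{examples} provides a faithful action.

We prove Theorem \ref{compact} through two lemmas. The argument was suggested by the theorem of Gleason and Palais \cite{gp} that finite dimensional, locally arcwise connected groups are Lie groups, although we do not use that result.

The closure of $\langle h\rangle$ is a compact abelian Lie group. Let $T$ be its identity component, which is a torus, and let $q$ be the index of $T$. Replacing $h$ and $n$ by $h^q$ and $n^q$, we may assume that $\langle h\rangle$ is dense in $T$. We shall show that $f^n=f$. Give $T$ an invariant Riemannian metric.

For $\tau\in T$ put $f_\tau=\tau f\tau^{-1}$. The maps $(\tau,y)\mapsto f_\tau^{\pm1}(y)$ are continuous. The elements $f_{h^k}=f^{n^k}$ commute, so by density all the $f_\tau$ commute. We also have $f_{h\tau}=f_\tau^n$.

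Fix $x\in X$. Let $\Lambda$ be the quotient of the abelian group generated by the $f_\tau$ by the stabilizer of $x$. We write $\Lambda$ additively, and denote the class of $f_\tau$ by $\Phi(\tau)$. The map $g\mapsto\iota(g(x))$ induces an injection $e:\Lambda\to\R^d$. For every $N$, the map
\begin{equation}\label{cont}
(\tau_1,\tau_1',\dots,\tau_N,\tau_N')\longmapsto e\Big(\sum_{i=1}^N\big(\Phi(\tau_i)-\Phi(\tau_i')\big)\Big)
\end{equation}
is continuous on $T^{2N}$.

Fix $\delta>0$, and call $\Phi(\tau)-\Phi(\tau')$ a \emph{step} if $\mathrm{dist}(\tau,\tau')\leq\delta$. Since $T$ is connected, the subgroup $\Lambda_0$ generated by the steps is generated by all the differences $\Phi(\tau)-\Phi(\tau')$. In particular it does not depend on $\delta$. For $w\in\Lambda_0$, let $\ell(w)$ be the least number of steps whose sum is $w$.

\begin{lema}\label{double}
For $w\in\Lambda_0$ and $r\geq0$ we have $\ell(2^rw)\leq n(r+1)\,\ell(w)$.
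\end{lema}

\begin{proof}
We have $n\Phi(\tau)=\Phi(h\tau)$, and $h$ acts on $T$ as an isometry. So $n$ times a step is a step, and $\ell(n^iw)\leq\ell(w)$ for all $i\geq0$. Now expand $2^r$ in base $n$, using at most $r+1$ digits.
\end{proof}

The next lemma adapts the Borsuk-Ulam proof of the theorem of Hobby and Rice \cite{hr}.

\begin{lema}\label{half}
Every $w\in\Lambda_0$ can be written as $w=2w'$, where $w'\in\Lambda_0$ and $\ell(w')\leq\ell(w)/2+2(d+1)$.
\end{lema}

\begin{proof}
We may assume $M=\ell(w)\geq1$. Write $w=\sum_{i=1}^M(\Phi(\tau_i)-\Phi(\tau'_i))$ as a sum of steps. Let $c_i:[0,M]\to T$ be equal to $\tau_i'$ on $[0,i-1]$, equal to $\tau_i$ on $[i,M]$, and follow a minimizing geodesic in between. For $0\leq s\leq s'\leq M$ put
$$w[s,s']=\sum_{i=1}^M\big(\Phi(c_i(s'))-\Phi(c_i(s))\big).$$
This is additive in the interval, and $w[0,M]=w$. Each summand is a step, and it vanishes unless $[s,s']$ meets $(i-1,i)$. Hence $\ell(w[s,s'])\leq s'-s+2$.

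For $z=(z_1,\dots,z_{d+1})\in S^d$, put $s_j=M(z_1^2+\dots+z_j^2)$ and
$$P(z)=\sum_{j\,:\,z_j>0}w[s_{j-1},s_j].$$
An index with $z_j=0$ would contribute $0$ to this sum. It follows that $P(z)+P(-z)=w$. It also follows that on each closed orthant of $S^d$ the sum can be taken over a fixed set of indices. So $e\circ P:S^d\to\R^d$ is continuous, by \eqref{cont}.

By the Borsuk-Ulam theorem and the injectivity of $e$, there is $z$ with $P(z)=P(-z)$. Then $w=2P(z)$. Replacing $z$ by $-z$ if necessary, the intervals that define $P(z)$ have total length at most $M/2$. There are at most $d+1$ of them, so $w'=P(z)$ satisfies the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Choose $r$ with $n(r+1)2^{-r}\leq1/2$, and let $w\in\Lambda_0$. Applying Lemma \ref{half} $r$ times, we write $w=2^rw'$ with $\ell(w')\leq2^{-r}\ell(w)+4(d+1)$. Lemma \ref{double} then gives
$$\ell(w)\leq\tfrac12\ell(w)+4n(r+1)(d+1).$$
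So $\ell(w)\leq N=8n(r+1)(d+1)$, and this bound does not depend on $\delta$.

Thus, for every $\delta>0$, the point $e(w)$ is the image under \eqref{cont} of a tuple with $\mathrm{dist}(\tau_i,\tau_i')\leq\delta$ for all $i$. Letting $\delta\to0$ and using the compactness of $T^{2N}$, we get $e(w)=e(0)$. Hence $\Lambda_0=0$ and $\Phi$ is constant. In particular $f^n(x)=f_h(x)=f(x)$. As $x$ was arbitrary, $f^{n-1}=\id$.
\end{proof}

\section{Mixed case}

We come to the last row of the table. A linear conjugation preserves bounded displacement, so we may assume that
$$A(x,y)=(Rx,Uy),\qquad (x,y)\in\R^m\times\R^{d-m},$$
where $R$ is orthogonal and all eigenvalues of $U$ have modulus greater than $n$. Let $f$ satisfy \eqref{bs} and have displacement bounded by $K$. Put
$$\omega_r(s)=\sup\{|f(x,y)-f(x,0)|:\ |x|\leq r,\ |y|\leq s\}.$$

\begin{teo}\label{mixed}
We have $f=\id$ in each of the following cases:
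\begin{enumerate}
\item $m\leq2$;
\item $\int_0^1\omega_r(s)\,ds/s<\infty$ for every $r$, as happens when $f$ is locally H\"older.
\end{enumerate}
\end{teo}

By Lemma \ref{fast} we can write $f(x,y)=(g_y(x),y)$, where each $g_y$ is a homeomorphism of $\R^m$.

\begin{lema}\label{fibres}
For all $y$, all $k\geq0$ and all $r>0$, the displacement of $g_y^{n^k}$ is at most $K$, and
$$\sup_{|x|\leq r}|g_y^{n^k}(x)-x|\leq\omega_r(|U^{-k}y|).$$
In particular, $g_y^{n^k}\to\id$ uniformly on compact sets.
\end{lema}

\begin{proof}
The relation $f^{n^k}=A^kfA^{-k}$ reads $g_y^{n^k}=R^kg_{U^{-k}y}R^{-k}$. For $y=0$, Corollary \ref{elliptic} gives $g_0=\id$. Both bounds now follow because $R$ is orthogonal. Finally, $U^{-k}y\to0$, and $\omega_r(s)\to0$ as $s\to0$.
\end{proof}

\begin{lema}\label{plane}
Let $m\leq2$, and let $g$ be a homeomorphism of $\R^m$. Suppose that $g^{n^k}$ has displacement at most $K$ for all $k\geq0$, and that $g^{n^k}\to\id$ uniformly on compact sets. Then $g=\id$.
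\end{lema}

\begin{proof}
Considering $g\times\id$ if $m=1$, we may assume $m=2$. The straight line homotopy from $g$ to $\id$ is proper, so $g$ preserves orientation. The hypotheses imply that $g^{n^k}\to\id$ uniformly on the sphere $\R^2\cup\{\infty\}$. Suppose that $g\neq\id$. By Theorem \ref{kp}, $g$ has exactly one fixed point in $\R^2$, and we take it as the origin.

On the annulus $\R^2\setminus\{0\}$, the map $g$ preserves orientation and both ends. So $\arg g(x)-\arg x$ has a continuous real determination $\theta(x)$. By bounded displacement we can choose it so that $\theta(x)\to0$ as $|x|\to\infty$. Then $\theta_k=\sum_{0\leq j<n^k}\theta\circ g^j$ is such a determination for $g^{n^k}$, and it also tends to $0$ at infinity.

For large $k$ we have $|g^{n^k}(x)-x|<|x|$ on the connected set $Y=\{|x|\geq1\}$. Hence $\theta_k$ omits the values $\pm\pi/2$ on $Y$, and so $|\theta_k|<\pi/2$ there. Since $g^{n^k}(x)\to x$, we get $\theta_k(x)\to0$ for every $x\in Y$.

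Let $G$ be the lift of $g$ to the universal cover of the annulus that is determined by $\theta$. We have shown that $G^{n^k}(p)\to p$ for each point $p$ over $Y$. By Theorem \ref{brouwer}, $G$ has a fixed point. It projects to a second fixed point of $g$ in $\R^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The first case follows from Lemmas \ref{fibres} and \ref{plane}. In the second case, $|U^{-k}y|$ decays exponentially and $\omega_r$ is non-decreasing, so $\sum_k\omega_r(|U^{-k}y|)<\infty$. Lemmas \ref{fibres} and \ref{summable} then give $g_y=\id$ for every $y$.
\end{proof}

This completes the table, and with it the proof of Theorem \ref{main}.

\begin{obs}\label{gap}
Suppose that $m\geq3$ and that $f\neq\id$ is merely a homeomorphism. Lemma \ref{fibres} produces a homeomorphism $g\neq\id$ of $\R^m$ with bounded displacement and $g^{n^k}\to\id$. Without summability, our argument does not show that $g$ generates a relatively compact group, so Theorem \ref{hs} cannot be applied.

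This difficulty belongs to the problem and not only to the method. Suppose that $t\mapsto g^t$ is a non-trivial action of $\Z[1/n]$ on $\R^m$, supported in the unit ball, with $g^{n^k}\to\id$ as $k\to+\infty$. Take $\mu>n$, and put $\gamma(y)=|\sin(\pi\log_\mu y)|$. Define
$$f(x,y)=\big(\gamma(y)\,g^{n^{-k}}(x/\gamma(y)),\,y\big)\qquad\text{for }\mu^k<y<\mu^{k+1},\ k\in\Z,$$
and $f=\id$ elsewhere. Then $f$ is a non-trivial homeomorphism with bounded displacement, and it satisfies \eqref{bs} for $A(x,y)=(x,\mu y)$. We do not know whether such actions of $\Z[1/n]$ exist for $m\geq3$.
\end{obs}

\section{Applications to actions on the torus}

This section proves Theorem \ref{torus}. Let $A$ and $\bar f$ be as in its statement. We first lift the action; for $d=2$ this was done in \cite{gl1,agx}.

\begin{lema}\label{lift}
Some positive power of $\bar f$ has a lift $f:\R^d\to\R^d$ that commutes with the integer translations and satisfies \eqref{bs}.
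\end{lema}

\begin{proof}
Let $F\in GL(d,\Z)$ be the map induced by $\bar f$ on homology. Since $AFA^{-1}=F^n$, the map $z\mapsto z^n$ permutes the eigenvalues of $F$, so they are roots of unity. Choose $j\geq1$ with $F^j$ unipotent. Its logarithm $Z$ satisfies $AZA^{-1}=nZ$. If $Z\neq0$, then $n$ is a quotient of two eigenvalues of $A$. These are algebraic units and $n$ is not, so $Z=0$ and $F^j=I$. For the same reason, $n$ is not an eigenvalue of $A$.

A lift $g$ of $\bar f^j$ therefore commutes with the integer translations, and $AgA^{-1}=g^n+w$ for some $w\in\Z^d$. Choose $i\geq1$ and $u\in\Z^d$ with $(nI-A)u=iw$. Then $f=g^i+u$ satisfies
$$AfA^{-1}=g^{ni}+iw+Au=g^{ni}+nu=f^n.\qedhere$$
\end{proof}

We fix this $f$ and aim to show that $f=\id$. The maps $D_t$ are continuous and $\Z^d$-periodic, hence bounded. As $E^u=0$, Lemma \ref{fast} gives $D_t=D_t^s+D_t^c$. By the Jordan decomposition,
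$$A|_{E^c}=Re^N,$$
where $R$ is elliptic, $N$ is nilpotent, and they commute. We shall remove in turn the stable part of the displacement, its part outside $\ker N$, and its part in $\ker N$.

The main point is that vectors of $E^c$ are recurrent on the torus, even when their orbits in $\R^d$ are unbounded.

\begin{lema}\label{recurrence}
For $w\in E^c$ and $p\geq1$, there is a sequence $k_i\to\infty$ of multiples of $p$ such that $A^{k_i}w\to w$ modulo $\Z^d$.
\end{lema}

\begin{proof}
Replacing $A$ by $A^p$, we may take $p=1$. By Dirichlet's theorem there are infinitely many $q\geq1$ with $\|R^q-I\|\leq Cq^{-1/d}$. For such $q$, consider the operator on $E^c$ given by
$$S=A^q-I=(R^q-I)e^{qN}+(e^{qN}-I).$$
The two summands commute, and $(e^{qN}-I)^d=0$. So for fixed $i\geq d$ we have
$$S^i=\sum_{l<d}\binom il(R^q-I)^{i-l}\,e^{(i-l)qN}(e^{qN}-I)^l .$$
The factor $e^{(i-l)qN}(e^{qN}-I)^l$ is a polynomial in $qN$ of degree less than $d$, with coefficients independent of $q$. Hence $\|S^i\|=O(q^{d-i/d})$, which tends to $0$ as $q\to\infty$ whenever $i>d^2$.

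Given $\epsilon>0$, take $J$ from Theorem \ref{weyl} with $M=d^2$. Uniformly for $1\leq j\leq J$, we have
$$A^{qj}w-w=\sum_{i=1}^{M}\binom jiS^iw+o(1)\qquad\text{as }q\to\infty.$$
For each $q$, some $j\leq J$ makes the sum $\epsilon$-close to $\Z^d$. This gives arbitrarily large $k=qj$ with $A^kw-w$ within $2\epsilon$ of $\Z^d$.
\end{proof}

\begin{lema}\label{invariance}
Let $\varphi:\R^d\to\R^d$ be continuous and $\Z^d$-periodic. Suppose that for every $t\in\Z[1/n]$ we have $\varphi\circ f^{n^kt}\to\varphi$ pointwise as $k\to+\infty$. Then
$$\varphi(f^t(x))=\varphi(x+D^s_t(x))\qquad\text{for all $x$ and $t$.}$$
\end{lema}

\begin{proof}
A point $x\in\Q^d$ is periodic for $A$ modulo $\Z^d$, say with period $p$. If $p$ divides $k$, then \eqref{scaling} gives
$$f^{n^kt}(x)=x+A^kD_t^s(x)+A^kD_t^c(x).$$
By Lemma \ref{recurrence}, these points converge to $x+D^c_t(x)$ modulo $\Z^d$ along a subsequence. Therefore
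$$\varphi(x+D_t^c(x))=\varphi(x).$$
By continuity this holds for all $x\in\R^d$. Now apply it with $f^t(x)$ and $-t$ in place of $x$ and $t$, and use that $D^c_{-t}(f^t(x))=-D^c_t(x)$.
\end{proof}

Functions $\varphi$ as in this lemma come from the commutativity of the maps $f^t$, which is also exploited in the parabolic case of \cite{agrx}. Given $t,t'\in\Z[1/n]$, the identity \eqref{cocycle} yields two expressions for one function:
$$W_k:=D_{t'}\circ f^{n^kt}-D_{t'}=D_{n^kt}\circ f^{t'}-D_{n^kt}.$$
Using the first of them, and then the second together with \eqref{scaling}, we get
\begin{equation}\label{twobounds}
\|W_k\|_\infty\leq2\|D_{t'}\|_\infty,\qquad\|A^{-k}W_k\|_\infty\leq2\|D_t\|_\infty .
\end{equation}

\begin{lema}\label{nostable}
$D_t^s=0$ for all $t$.
\end{lema}

\begin{proof}
By the second bound in \eqref{twobounds}, the $E^s$ component of $W_k$ tends to $0$ as $k\to+\infty$. So Lemma \ref{invariance} applies to $\varphi=D^s_{t'}$ for every $t'$. Put $\psi_t=\id+D^s_t$. Then
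$$\psi_{t'}(\psi_t(x))=x+D^s_t(x)+D^s_{t'}(f^t(x))=\psi_{t+t'}(x).$$
Since $\psi_0=\id$, the $\psi_t$ form a group of homeomorphisms. By \eqref{scaling} we have $A\psi_1A^{-1}=\psi_n=\psi_1^n$. The displacement of $\psi_1$ is bounded and takes values in $E^s$, so $\psi_1=\id$ by Proposition \ref{stable}. Thus $D_1$ takes values in $E^c$, and hence so does every $D_t$.
\end{proof}

\begin{lema}\label{nojordan}
$D_1$ takes values in $\ker N$.
\end{lema}

\begin{proof}
Otherwise there is $r\geq1$ such that $N^{r+1}D_1=0$ and $\varphi=N^rD_1$ is not identically zero. All the $D_t$, and hence all the $W_k$, take values in the invariant subspace $\ker N^{r+1}$. Therefore
$$N^{r-1}R^kA^{-k}W_k=N^{r-1}e^{-kN}W_k=N^{r-1}W_k-kN^rW_k .$$
By \eqref{twobounds}, the left hand side and $N^{r-1}W_k$ are bounded independently of $k$. So $N^rW_k\to0$. Taking $t'=1$, we see that Lemma \ref{invariance} applies to $\varphi$. As $D^s_1=0$, it gives $\varphi\circ f=\varphi$.

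From \eqref{cocycle} and \eqref{scaling} we now obtain
$$n^k\varphi=N^rD_{n^k}=A^k\circ\varphi\circ A^{-k}.$$
The norm of $A^k|_{E^c}$ grows at most polynomially, so $\varphi=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
By Lemma \ref{nojordan}, $f$ preserves each translate of $\ker N$, and on $\ker N$ we have $A=R$. Let $x\in\Q^d$ have period $p$ modulo $\Z^d$. The formula $g(v)=v+D_1(x+v)$ defines a homeomorphism of $\ker N$ with bounded displacement. For $v\in\ker N$, \eqref{scaling} and periodicity give
$$g^{n^p}(v)=v+D_{n^p}(x+v)=v+R^pD_1(x+R^{-p}v)=R^pgR^{-p}(v).$$
Corollary \ref{elliptic}, with $n^p$ in place of $n$, shows that $g=\id$. So $D_1$ vanishes on $\Q^d$, and $f=\id$ by continuity. Since $f$ lifts a positive power of $\bar f$, the theorem follows.
\end{proof}

We record the two cases that extend the toral theorems of \cite{agrx}. The second uses that an Anosov diffeomorphism of a torus is topologically conjugate to its linear part \cite{manning}.

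\begin{cor}
There is no faithful action of $BS(1,n)$ by homeomorphisms of $\T^d$ in which $a$ acts as one of the following:
\begin{enumerate}
\item a unipotent automorphism;
\item an Anosov diffeomorphism whose expanding eigenvalues on $H_1(\T^d;\R)$ all have modulus greater than $n$.
\end{enumerate}
\end{cor}

\begin{thebibliography}{99}

\bibitem{agrx} J. Alonso, N. Guelman, C. Rivas and J. Xavier, \emph{On some planar Baumslag-Solitar actions}, arXiv:1703.09102.

\bibitem{agx} J. Alonso, N. Guelman and J. Xavier, \emph{Actions of solvable Baumslag-Solitar groups on surfaces with (pseudo)-Anosov elements}, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1310.2465.

\bibitem{arx} J. Alonso, C. Rivas and J. Xavier, \emph{Planar Baumslag-Solitar actions}, arXiv:1707.05675.

\bibitem{bs} G. Baumslag and D. Solitar, \emph{Some two-generator one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. 68 (1962), 199--201.

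\bibitem{brouwer} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. 72 (1912), 37--54.

\bibitem{dress} A. Dress, \emph{Newman's theorems on transformation groups}, Topology 8 (1969), 203--207.

\bibitem{furstenberg} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{gp} A. M. Gleason and R. S. Palais, \emph{On a class of transformation groups}, Amer. J. Math. 79 (1957), 631--648.

\bibitem{gl1} N. Guelman and I. Liousse, \emph{Actions of Baumslag-Solitar groups on surfaces}, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1004.2126.

\bibitem{gl2} N. Guelman and I. Liousse, \emph{Any Baumslag-Solitar action on surfaces with a pseudo-Anosov element has a finite orbit}, arXiv:1703.09037.

\bibitem{hr} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

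\bibitem{hx} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\T^2$}, arXiv:1909.10112.

\bibitem{kp} B. Kolev and M.-C. P\'erou\`eme, \emph{Recurrent surface homeomorphisms}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 161--168.

\bibitem{manning} A. Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

\bibitem{mz} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{newman} M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. 2 (1931), 1--8.

\bibitem{oai} OpenAI, \emph{The Hilbert--Smith conjecture in every finite dimension}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{pardon} J. Pardon, \emph{The Hilbert--Smith conjecture for three-manifolds}, J. Amer. Math. Soc. 26 (2013), 879--899.

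\bibitem{rivas} C. Rivas, \emph{On spaces of Conradian group orderings}, J. Group Theory 13 (2010), 337--353.

\bibitem{wx} A. Wilkinson and J. Xue, \emph{Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$}, arXiv:1902.01003.

\end{thebibliography}

\end{document}
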